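# A short proof of the Damianou–Fernandes theorem on modular vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damianou and Fernandes proved that the modular vector field of a Poisson–Nijenhuis manifold $(M,\pi,N)$ is Hamiltonian, with Hamiltonian $-\frac12\operatorname{tr}N$, and that it generates a bi-Hamiltonian hierarchy when $N$ is invertible. We prove this directly from the definitions. The trace formula needs only Cartan's formula, the Leibniz rule for the divergence, and the trace of a rank-one map. The same argument computes all the higher modular vector fields without assuming that the torsion of $N$ vanishes.

## 1. The theorem

Let $\pi$ be a bivector field on a manifold $M$. Define $P:T^*M\to TM$ by $\langle\beta,P\alpha\rangle=\pi(\alpha,\beta)$. Let $N:TM\to TM$ be a $(1,1)$-tensor, with transpose $N^*$, such that

$$NP=PN^*. \tag{C1}$$

Each $P_k=N^kP=P(N^*)^k$ is then skew-symmetric. It defines a bivector field $\pi_k$ and a bracket $\{f,g\}_k=\langle dg,P_k\,df\rangle$. We write $\{f,g\}$ for $\{f,g\}_0$. The associated bracket of 1-forms is

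$$[\alpha,\beta]_k:=L_{P_k\alpha}\beta-L_{P_k\beta}\alpha-d\big(\pi_k(\alpha,\beta)\big)=L_{P_k\alpha}\beta-i_{P_k\beta}\,d\alpha, \tag{1}$$

where the second equality is Cartan's formula. The tensors $\pi$ and $N$ are *compatible* if (C1) holds and, for all 1-forms $\alpha,\beta$,

$$[\alpha,\beta]_1=[N^*\alpha,\beta]_0+[\alpha,N^*\beta]_0-N^*[\alpha,\beta]_0. \tag{C2}$$

The triple $(M,\pi,N)$ is a *Poisson–Nijenhuis manifold* if, in addition, $\pi$ is Poisson and the torsion

$$[NY,NZ]-N[NY,Z]-N[Y,NZ]+N^2[Y,Z]=(L_{NY}N-N\,L_YN)Z \tag{2}$$

vanishes for all vector fields $Y,Z$. In that case the $\pi_k$ are pairwise compatible Poisson structures [KM1]. This standard fact explains the word "bi-Hamiltonian" below, but no step of our proofs uses it.

Fix a volume form $\mu$, or a positive density if $M$ is not orientable. The divergence is defined by $L_Y\mu=(\operatorname{div}Y)\mu$, and it satisfies

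$$\operatorname{div}(uY)=u\operatorname{div}Y+Y(u). \tag{3}$$

The modular vector field of $\pi_k$ is given by $X^k_\mu(f)=\operatorname{div}(P_k\,df)$. It is a derivation by (3) and skew-symmetry. The *modular vector field of* $(M,\pi,N)$ is

$$X_N=X^1_\mu-NX^0_\mu .$$

Finally, put

$$h_k=-\frac1{2k}\operatorname{tr}N^k\quad(k\ne0),\qquad h_0=-\frac12\log|\det N|.$$

Negative indices and $h_0$ are used only when $N$ is invertible.

**Theorem** (Damianou–Fernandes [DF, Theorems 1 and 2]). *Let $(M,\pi,N)$ be a Poisson–Nijenhuis manifold.*

**(A)** *The field $X_N$ is Hamiltonian for $\pi$, namely $X_N=P\,d\big(-\tfrac12\operatorname{tr}N\big)$.*

**(B)** *If $N$ is invertible, then $X_N=P_0\,dh_1=P_1\,dh_0$ is bi-Hamiltonian. The fields $X_k=N^{k-1}X_N$ commute, and*

$$X_{i+j}=P_i\,dh_j=P_j\,dh_i\qquad(i,j\in\mathbb Z).$$

No assumption is made on the rank of $\pi$. The absolute value in $h_0$ is omitted in the statement in [DF], but appears in the proof there.

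## 2. Earlier proofs, and what is new

I know of three proofs. See [K, §8] for a survey.

1. **Damianou and Fernandes [DF]** start from the five-term, three-index coordinate expression of (C2). They contract it and compare the result with the coordinate formula for modular vector fields. For (B) they use local invariant volume forms on the dense set of regular points, and then iterate over powers of $N$ and $N^{-1}$. They also record Magri's remark that the first of these steps follows from an identity for $d\det N$.

2. **Kosmann-Schwarzbach and Magri [KM2]** contract the same coordinate expression and simplify it with the derivative of (C1). This gives a special case of a theorem of Beltrán and Monterde [BM] on the derived bracket $[[i_N,d],i_\pi]$. They then apply a formula for the value of a modular vector field on a non-exact 1-form.

3. **Caseiro [C]** carries out an approach sketched in [DF]. She computes, in local frames, how the modular cocycle of a Lie algebroid changes under a Nijenhuis deformation. To deduce (A) one also needs the result that the modular cocycle of the cotangent algebroid is twice the modular vector field [ELW]. She obtains (B) from the classical recursion for the functions $\operatorname{tr}N^k$.

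This note contributes two things.

**A simpler proof of (A)** (Section 3). It starts from the definition (C2) and needs none of the preliminary results just listed: no coordinate expression of (C2), no formula for $X^k_\mu$ other than its definition, no derived brackets and no Lie algebroids. No derivative of $\pi$ is ever expanded. The idea is to write $N^*df=\sum u\,dv$. Both sides of (A), applied to $f$, can then be read off as $\sum\{v,u\}$.

**A stronger formula** (Section 5). Kosmann-Schwarzbach and Magri proved $X^k_\mu-NX^{k-1}_\mu=P\,dh_k$ for $k\ge1$ on Poisson–Nijenhuis manifolds. For $k\ge 2$ their proof uses the vanishing of the torsion twice, for the compatibility of $(\pi_{k-1},N)$ and for the recursion. Our argument needs neither fact, and so proves the formula for every compatible pair. For $k=1$ this generality is implicit in the earlier coordinate proofs. For $k\neq1$ I have not found it in the literature.

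Several ingredients are not new. All three earlier proofs rest on some trace of the compatibility condition, and [KM2] also evaluates $X^0_\mu$ on $N^*df$. Equation (5) below is the Magri–Morosi form of compatibility [MM], restricted to exact forms. The recursion (7) is classical [MM, MCFP]. We derive both, so that the proof is self-contained.

## 3. Proof of (A)

Fix a function $f$ and put $X=P\,df$. Like any 1-form, $N^*df$ is locally a finite sum

$$N^*df=\sum u\,dv$$

over pairs of smooth functions $(u,v)$. By (C1), we have $P_1df=NX=PN^*df=\sum u\,P\,dv$.

**Take the divergence.** By (3),

$$X^1_\mu(f)=\sum u\,X^0_\mu(v)+\sum\{v,u\}.$$

The first sum is $\langle N^*df,X^0_\mu\rangle=(NX^0_\mu)(f)$. Hence

$$X_N(f)=\sum\{v,u\}. \tag{4}$$

**Take the trace.** By (1), condition (C2) with $\alpha=df$ reads

$$L_{NX}\beta=L_{NX}\beta-i_{P\beta}\,d(N^*df)+L_X(N^*\beta)-N^*L_X\beta,$$

that is,

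$$(L_XN^*)\beta=i_{P\beta}\,d(N^*df)=\sum\Big(\langle du,P\beta\rangle\,dv-\langle dv,P\beta\rangle\,du\Big). \tag{5}$$

A linear map of the form $\beta\mapsto\ell(\beta)\gamma$ has trace $\ell(\gamma)$, and Lie derivatives commute with traces. So the trace of (5) is

$$\{f,\operatorname{tr}N\}=X(\operatorname{tr}N)=\sum\big(\{v,u\}-\{u,v\}\big)=2X_N(f).$$

Thus $X_N(f)=\{-\tfrac12\operatorname{tr}N,f\}$ for every $f$. ∎

In particular, $X_N$ does not depend on $\mu$.

## 4. Proof of (B)

Let $A(t)$ be a curve of matrices, invertible if $k\le0$. Then $\operatorname{tr}(A^{k-1}\dot A)$ is the derivative of $\frac1k\operatorname{tr}A^k$ when $k\ne0$, and of $\log|\det A|$ when $k=0$. Apply this at each point to the pull-back of $N$ by the local flow of a vector field $Y$. This gives

$$Y(h_k)=-\tfrac12\operatorname{tr}\big(N^{k-1}L_YN\big). \tag{6}$$

By (2), vanishing torsion means $L_{NY}N=N\,L_YN$. So (6) gives $(NY)(h_k)=Y(h_{k+1})$, that is,

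$$N^*dh_k=dh_{k+1}. \tag{7}$$

Since $N$ is invertible, $dh_j=(N^*)^{j-1}dh_1$ for every $j\in\mathbb Z$. By (C1) and (A),

$$P_i\,dh_j=N^{i+j-1}P\,dh_1=N^{i+j-1}X_N=X_{i+j}.$$

The right side is symmetric in $i$ and $j$. The case $\{i,j\}=\{0,1\}$ gives $X_N=P_0\,dh_1=P_1\,dh_0$.

To see that the flows commute, take $f=h_k$ in (5), so that $X=X_k$. The form $N^*dh_k$ is closed by (7), so $L_{X_k}N=0$. Therefore

$$[X_k,X_l]=L_{X_k}\big(N^{l-k}X_k\big)=0.\qquad ∎$$

**Remark.** If $N$ is not invertible, the same lines give $X_{i+j}=P_i\,dh_j$ for $i\ge0$ and $j\ge1$. They also give $L_{X_k}N=0$ and $[X_k,X_l]=0$ for $l\ge k\ge1$. Since $X_N$ preserves $N$ and is Hamiltonian for $\pi$, it preserves $\pi_1$. This recovers [DF, Lemma 1].

## 5. The same proof without the torsion hypothesis

This section is not needed for the Theorem.

**Proposition.** *Let a bivector field $\pi$ and a $(1,1)$-tensor $N$ satisfy (C1) and (C2). We do not assume that $\pi$ is Poisson or that the torsion of $N$ vanishes. Then*

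$$X^k_\mu-NX^{k-1}_\mu=P\,dh_k$$

*for all $k\ge1$, and for all $k\in\mathbb Z$ if $N$ is invertible.*

*Proof.* Keep the notation of Section 3. Neither (5) nor (6) used the Jacobi identity or the torsion. Taking the divergence of $P_k\,df=\sum u\,P_{k-1}dv$ gives, as in (4),

$$(X^k_\mu-NX^{k-1}_\mu)(f)=\sum\{v,u\}_{k-1}.$$

In (5), replace $\beta$ by $(N^*)^{k-1}\beta$. This replaces $P\beta$ by $P_{k-1}\beta$, and taking the trace gives

$$\operatorname{tr}\big(N^{k-1}L_XN\big)=2\sum\{v,u\}_{k-1}.$$

By (6), the left side equals $-2X(h_k)=2\{h_k,f\}=2(P\,dh_k)(f)$. ∎

In particular, the Proposition applies to the Poisson quasi-Nijenhuis manifolds of Stiénon and Xu [SX], whose definition includes (C1) and (C2). Such structures describe closed Toda lattices, and (7) generally fails for them [CFMP].

**Example.** This example checks the signs and shows that the extra generality is not vacuous. On $\mathbb R^4$ with its standard volume form, take

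$$\pi=\partial_{p_1}\wedge\partial_{q_1}+\partial_{p_2}\wedge\partial_{q_2},\qquad \Omega=d(p_1q_2)\wedge dq_1,\qquad NY=-P(i_Y\Omega).$$

Then $N^*\beta=-i_{P\beta}\Omega$, so (C1) holds. For $X=P\,df$ we have $L_XP=0$ and $d(N^*df)=-L_X\Omega$. This gives (5), which is (C2) for exact $\alpha$. The difference of the two sides of (C2) is $C^\infty(M)$-linear in $\alpha$, so (C2) holds in general.

Explicitly,

$$N\partial_{p_1}=q_2\partial_{p_1},\qquad N\partial_{q_1}=q_2\partial_{q_1}-p_1\partial_{p_2},\qquad N\partial_{p_2}=0,\qquad N\partial_{q_2}=p_1\partial_{p_1}.$$

Thus $N^2=q_2N$ and $\operatorname{tr}N=2q_2$. We have $X^0_\mu=0$ and, for $k\ge1$,

$$h_k=-\frac{q_2^k}{k},\qquad \pi_k=q_2^{k-1}\,\partial_{p_1}\wedge(q_2\partial_{q_1}-p_1\partial_{p_2}),\qquad X^k_\mu=q_2^{k-1}\partial_{p_2}.$$

Both sides of the formula in the Proposition equal $q_2^{k-1}\partial_{p_2}$. However, $NP\,dh_1=0\ne P\,dh_2$. So (7) fails, and the torsion of $N$ is nonzero.
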